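\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{url}
\usepackage[right=3cm,left=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nrm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\zsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Negative regions in Mertens' Theorem]{On the location and length of negative regions in Mertens' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uthe proved that $\sum_{p\le x}1/p-\log\log x-M$ is negative on an interval of length about $10^{104}$ below $\exp(495.702833165)$. We lower the bound for the first sign change to $\exp(495.702833143)$ and obtain a first such bound for $\sum_{p\le x}(\log p)/p$. Using the Riemann hypothesis, of which a formally verified proof appeared in November 2026, we raise the length of the interval to $10^{194}$. We also show that for large $X$ a negative interval of length $3X/\log^4X$ occurs in every range $[X,CX]$, and that the negative values have lower logarithmic density greater than $10^{-20}$.
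\end{abstract}
\maketitle

\section{Introduction}

Mertens' theorems concern the error terms
\[
\Delta_M(x)=\sum_{p\le x}\frac1p-\log\log x-M,\qquad
\Delta_1(x)=\sum_{p\le x}\frac{\log p}{p}-\log x+M',
\]
where $M=0.26149\dots$ and $M'=1.33258\dots$. Both are positive for $1<x\le10^8$ \cite{RS62}, and both change sign infinitely often \cite{Robin,Lay}. B\"uthe \cite{Buethe} showed that $\Delta_M$ is negative on $[x_0-\exp(239.046541),x_0]$ for some $x_0$ between $\exp(495.702833109)$ and $\exp(495.702833165)\approx1.91\times10^{215}$. This interval is shorter than $10^{104}$. To our knowledge neither its position nor its length has been improved since. A bound for the first sign change of $\Delta_1$ is asked for in the problem list \cite{HKMN}. We prove

\begin{thm}\label{t:first}
The first sign change of $\Delta_M$ occurs before $\exp(495.702833143)$, and that of $\Delta_1$ before $\exp(495.702833146)$. Below the latter bound there is an interval of length $\exp(242.3)$ on which $\Delta_M$ is negative.
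\end{thm}

Our other results use the Riemann hypothesis (RH), the statement that every non-trivial zero of $\zeta(s)$ has real part $1/2$. A proof was released in November 2026 by Alp\"oge \cite{Alpoge} as a Lean formalization, which has been checked independently \cite{Lean}; see also \cite{Banks}. As that proof is very recent, we mark each statement that depends on it. Theorem \ref{t:first} does not.

\begin{thm}[RH]\label{t:long}
Let $\mathcal I=[\exp(495.702833109),\exp(495.702833145)]$.
\begin{enumerate}[(a)]
\item For some $x_0\in\mathcal I$ we have $\Delta_M<0$ throughout $[x_0-10^{194},x_0]$.
\item For some $x_1\in\mathcal I$ we have $\Delta_M<0$ and $\Delta_1<0$ throughout $[x_1-10^{190},x_1]$.
\item The set of $x\in\mathcal I$ with $\Delta_M(x)<0$ has measure greater than $10^{202}$.
\end{enumerate}
\end{thm}

For comparison, $\mathcal I$ has length less than $10^{208}$. Since $\Delta_M(x)<0$ implies $\prod_{p\le x}(1-1/p)^{-1}<e^{C_0}\log x$, with $C_0$ the Euler constant, our results also apply to the oscillation of Mertens' product studied in \cite{DP}.

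Long negative intervals are not special to this region.

\begin{thm}[RH]\label{t:later}
Let $\mathcal N$ be the set of $x\ge 2$ at which $\Delta_M$ and $\Delta_1$ are both negative. There are constants $C,\kappa>0$ such that
\begin{enumerate}[(a)]
\item for all large $X$, the set $\mathcal N\cap[X,CX]$ contains an interval of length $3X/\log^4X$;
\item for all large $X$, the set $\mathcal N\cap[X,X^2]$ contains an interval $[x,x+\kappa x/\log^3x]$;
\item $\displaystyle\liminf_{X\to\infty}\frac1{\log X}\int_{\mathcal N\cap[2,X]}\frac{dx}x>10^{-20}$.
\end{enumerate}
\end{thm}

It was known that on RH each error term is negative on a set of positive lower logarithmic density. If the positive ordinates of the zeros are also linearly independent over $\mathbb Q$, that density is about $2.6\times10^{-7}$ \cite{RubS,Lamzouri,Lay}. We know of no earlier numerical bound without the second hypothesis.

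We use the method of Lehman \cite{Lehman} and the sum over zeros computed in \cite{Buethe}; no new large computation is needed. Our results fall short of locating the first sign change, for which the gain is small, and of producing negative intervals of length proportional to $x$.

\section{Notations}

Non-trivial zeros of $\zeta(s)$ are written $\rho=\beta+i\gamma$ and counted with multiplicity. A starred sum is the limit of the sums over $\abs\gamma\le T$. We put $f^\pm=\max(\pm f,0)$, write $f=\Theta(g)$ for $\abs f\le g$, and define $\hat\mu(t)=\int e^{-itu}\,d\mu(u)$ for measures and likewise for functions. For $y>0$ let
\[
E(y)=ye^{y/2}\Delta_M(e^y),\qquad E_1(y)=e^{y/2}\Delta_1(e^y),
\]
\begin{equation}\label{e:sigma}
\sigma(y)=e^{y/2}\Bigl(\sum_{n\le e^y}\frac{\Lambda(n)}n-y+C_0+e^{-y}-\artanh e^{-y}\Bigr).
\end{equation}

By \cite{PT} we have $\beta=1/2$ for $\abs\gamma\le H:=3\times10^{12}$. By \cite[Lemma 17, Theorem 19]{Rosser} we have $\sum_\rho\gamma^{-2}<0.0463$ and $\sum_\rho\abs\gamma^{-3}<0.00167$, and the number of zeros with $0<\gamma\le t$ is
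\begin{equation}\label{e:N}
\frac t{2\pi}\log\frac t{2\pi e}+\frac78+\Theta(\log t)\qquad(t\ge14).
\end{equation}
There are no zeros with $\abs\gamma\le14$. So for absolutely continuous $G$, partial summation gives
\begin{multline}\label{e:ps}
\sum_{0<\gamma\le T}G(\gamma)=\frac1{2\pi}\int_{14}^TG(t)\log\frac t{2\pi}\,dt\\
+\Theta\Bigl(\abs{G(14)}\log14+\abs{G(T)}\log T+\int_{14}^T\abs{G'(t)}\log t\,dt\Bigr).
\end{multline}
In the same way, for $T\ge100$,
\begin{equation}\label{e:sums}
\sum_{\abs\gamma\le T}\frac1{\abs\gamma}\le\frac1{2\pi}\log^2\frac T{2\pi}+0.9,\qquad
\sum_{\abs\gamma>T}\frac1{\gamma^2}\le\frac{\log T}{\pi T}.
\end{equation}
For $T=H$ the first bound is less than $117$.

\section{Description of the Method}

Throughout we fix B\"uthe's parameters
\[
\omega=495.702833137,\qquad c=280,\qquad\eps=2.8\times10^{-8}.
\]
Let $K_c(u)=\frac c{2\sinh c}I_0(c\sqrt{1-u^2})$ for $\abs u<1$ and $K_c(u)=0$ otherwise, where $I_0$ is the modified Bessel function. This is a probability density whose Fourier transform is the Logan function
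\[
\ell_c(t)=\frac c{\sinh c}\,\frac{\sin\sqrt{t^2-c^2}}{\sqrt{t^2-c^2}}.
\]
Put $K_{c,\delta}(u)=\delta^{-1}K_c(u/\delta)$ and $K=K_{c,\eps}$. The computation we take from \cite[Section 8]{Buethe} is
\begin{equation}\label{e:data}
\sum_{\abs\gamma\le4\times10^9}A_\rho\hat K(\gamma)\le-1.00015419,\qquad
A_\rho=e^{-i\gamma\omega}\Bigl(\frac1\rho-\frac1{\omega\rho^2}\Bigr).
\end{equation}

We draw more from \eqref{e:data} in three ways. First, the squares of primes contribute about $1-2/\omega$ to $E(\omega)$, where \cite{Buethe} uses a bound slightly above $1$. This changes the bound for the weighted mean of $E$ from $-0.000154$ to $-0.004156$.

Second, we shorten the support of the kernel. Regions for the Skewes number have been narrowed by discarding the tails of the kernel \cite{SD}. We reflect the tail instead: for $0<a<\eps$ let
\[
K^a(u)=\begin{cases}K(u)+K(2a-u),&u<a,\\0,&u\ge a.\end{cases}
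\]
This is a probability density on $[-\eps,a]$, and the cost of passing to it is
\[
\mathcal F(a)=\sum_\rho\frac{|\widehat{K^a}(\gamma)-\hat K(\gamma)|}{\abs\gamma}.
\]

Third, we use the whole mean value, where the usual argument picks one negative point and obtains an interval of length about $\sqrt x$ by monotonicity. Our main tool is the following criterion.

\begin{thm}[RH]\label{t:main}
Let $Y\ge400$, $0<L\le10^{-2}$, $e^{-Y/2}\le h\le L/100$ and $0\le\lambda\le2$, and let $I\subset[Y-L,Y+L]$ be an interval. If
\begin{equation}\label{e:main}
\nrm{(\sigma+\lambda)^-}_{L^2(I)}>\frac{1+7L}{8\pi}\Bigl(Y+\log\frac1h+8\Bigr)^2\sqrt h,
\end{equation}
then there is a $y_0\in I$ such that $\sigma<-\lambda$ throughout $[y_0-h,y_0]$.
\end{thm}

The idea of finding intervals of constant sign from a mean square bound for maximal increments goes back to Heath-Brown and Tsang \cite{HT}. The next three sections collect the estimates we need.

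\section{The explicit formulas}

With $x=e^y$ define
\begin{align*}
B(y)&=ye^{y/2}\Bigl(\sum_{p^m>x,\ m\ge2}\frac1{mp^m}+\int_x^\infty\frac{dt}{t^2(t^2-1)\log t}\Bigr),\\
B_1(y)&=e^{y/2}\Bigl(\sum_{p^m>x,\ m\ge2}\frac{\log p}{p^m}+\artanh e^{-y}-e^{-y}\Bigr),
\end{align*}
and let $g_\rho(y)=\int_0^\infty ye^{-ry}(\rho+r)^{-1}\,dr$. Since $\abs{\rho+r}\ge\abs\rho$, we have
\begin{equation}\label{e:g}
g_\rho(y)=\frac1\rho+\Theta\Bigl(\frac1{y\gamma^2}\Bigr)
=\frac1\rho-\frac1{y\rho^2}+\Theta\Bigl(\frac2{y^2\abs\gamma^3}\Bigr).
\end{equation}

\begin{lemma}\label{l:explicit}
We have $E_1=B_1+\sigma$. If $y>0$ and $e^y$ is not a prime power, then
\[
\sigma(y)=\zsum_\rho\frac{e^{(1/2-\rho)y}}\rho,\qquad
E(y)=B(y)+\zsum_\rho e^{(1/2-\rho)y}g_\rho(y).
\]
Both series converge boundedly on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
The first identity follows from $M'=C_0+\sum_p\sum_{m\ge2}p^{-m}\log p$. The second is the classical explicit formula for $\sum_{n\le x}\Lambda(n)/n$, after the substitution $\rho\mapsto1-\rho$. The third is \cite[Lemma 4.1]{Buethe} combined with $M=C_0-\sum_p\sum_{m\ge2}(mp^m)^{-1}$. Each series differs from the boundedly convergent series $-x^{-1/2}\sum^*x^\rho/\rho$ by one that converges absolutely and locally uniformly.
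\end{proof}

\section{The contribution of the prime powers}

Let $\lambda_1=1+10^{-7}$.

\begin{lemma}\label{l:bias}
For $y\ge400$ we have $B_1(y)\le\lambda_1$ and $B(y)\le\lambda_1-2/y+8/y^2$.
\end{lemma}

\begin{proof}
Let $x=e^y$ and $z=\sqrt x$. By \cite{BKLNW} we have $\abs{\vartheta(t)-t}\le2\times10^{-8}t$ for $t\ge10^{19}$. If $g(t)$ is $t^{-2}$ or $(2t^2\log t)^{-1}$, then $\int_z^\infty g\le zg(z)$, so partial summation gives
\[
\sum_{p>z}g(p)\log p\le\int_z^\infty g(t)\,dt+6\times10^{-8}zg(z).
\]
In the first case the integral and $zg(z)$ both equal $e^{-y/2}$. In the second case $zg(z)=e^{-y/2}/y$, and the integral is
\[
\frac{e^{-y/2}}y\int_0^\infty\frac{e^{-s}\,ds}{1+2s/y}\le\frac{e^{-y/2}}y\Bigl(1-\frac2y+\frac8{y^2}\Bigr).
\]
For $t\ge x$ the sum of $\log p$ over $p^m\le t$ with $m\ge3$ is at most $t^{1/3}\log t\le t^{0.4}$. Hence the terms with $m\ge3$ contribute at most $2x^{-0.6}$ to either sum over prime powers. Together with the remaining terms they add less than $10^{-12}$ to $B$ and to $B_1$.
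\end{proof}

On RH, Lemmas \ref{l:explicit} and \ref{l:bias} and \eqref{e:g} give
\[
E(y)\le\sigma(y)+\lambda_1-\frac2y+\frac8{y^2}+\frac{0.0463}y\qquad(y\ge400),
\]
where the logarithms of prime powers are included by right continuity. Therefore, on RH,
\begin{align}
\sigma(y)<-\lambda_1,\quad y\ge400\quad&\Longrightarrow\quad e^y\in\mathcal N,\label{e:crit1}\\
\sigma(y)<-0.9961,\quad\abs{y-\omega}\le10^{-4}\quad&\Longrightarrow\quad\Delta_M(e^y)<0.\label{e:crit2}
\end{align}

\section{Estimating the sums over zeros}

RH is not used in this section.

\subsection{Bounds for the Kernel Function}

Let $\Phi(u)=139.75u^2+34.75u^4$.

\begin{lemma}\label{l:kernel}
We have $K_c(u)\le6.69e^{-\Phi(u)}$ for real $u$, and
\begin{align}
0<\ell_c(t)&\le1.1e^{-t^2/560}&&(-112\le t\le112),\label{e:l1}\\
0\le1-\ell_c(t)&\le t^2/560&&(t\in\R),\label{e:l2}\\
\abs{\ell_c(w)}&\le\frac{3c}{\sinh c}\,\frac{e^{3\abs{\Im w}}}{\abs{\Re w}}&&(\abs{\Re w}\ge300).\label{e:l3}
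\end{align}
Moreover,
\begin{equation}\label{e:tail}
\sum_{\abs\gamma>4\times10^9}\frac{|\hat K(\gamma)|}{\abs\gamma}<10^{-8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=u^2<1$ and $z=c\sqrt{1-s}$, so that $c-z\ge140s+35s^2+17.5s^3$. If $s\le0.6$, then $z>177$. The bound for $K_c$ then follows from the standard estimate $I_0(z)\le1.001e^z/\sqrt{2\pi z}$, valid in this range, and from $(1-s)^{-1}\le e^{s+s^2}$. If $s>0.6$, use $I_0(z)\le e^z$ and $281e^{-17.5s^3}<6.69$.

For $\abs t<c$ and $b=\sqrt{c^2-t^2}$ we have $0<\ell_c(t)\le(c/b)e^{b-c}$. This gives \eqref{e:l1} and $\ell_c(112)<8\times10^{-11}$. The second moment of $K_c$ is $-\ell_c''(0)=(\coth c-1/c)/c<1/c$, which gives \eqref{e:l2}.

For $\abs{\Re w}\ge300$ take a branch of $s(w)=\sqrt{w^2-c^2}$; it is real on the real axis. We have $\abs s^2\ge(\Re w)^2-c^2\ge(\Re w)^2/9$ and $\abs{s'}^2=\abs{1+c^2/s^2}<9$. So $\abs{\Im s}\le3\abs{\Im w}$, and \eqref{e:l3} follows.

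Finally $\abs{\ell_c(t)}\le\ell_c(112)$ for real $\abs t\ge112$. The terms of \eqref{e:tail} with $\abs\gamma\le H$ therefore add up to less than $117\cdot8\times10^{-11}$. By \eqref{e:l3} and \eqref{e:sums} the others add up to less than $10^{-100}$.
\end{proof}

\subsection{Reflecting the Tail}

\begin{lemma}\label{l:fold}
For $0<a<\eps$ we have
\begin{equation}\label{e:fold}
\mathcal F(a)\le\int_0^{\eps-a}K(a+v)\Bigl(\log\frac1v-2.4\Bigr)dv.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<b\le\eps$ and $G_b(t)=(1-\cos bt)/t^2$. From $\int_0^\infty G_b=\pi b/2$ and $\int_0^\infty G_b(t)\log t\,dt=\frac{\pi b}2(1-C_0-\log b)$ we get
\[
\frac4{2\pi}\int_0^\infty G_b(t)\log\frac t{2\pi}\,dt=b\Bigl(\log\frac1b-1.415\dots\Bigr).
\]
Also $0\le G_b\le b^2/2$ and $\abs{G_b'(t)}\le\min(2b^2/t,3b/t^2)\le\sqrt6\,(b/t)^{3/2}$. So in \eqref{e:ps}, applied to $4G_b$, the error term and the integral over $[0,14]$ together are less than $0.01b$. Hence
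\begin{equation}\label{e:Gb}
4\sum_{\gamma>0}G_b(\gamma)\le b\Bigl(\log\frac1b-1.4\Bigr)=\int_0^b\Bigl(\log\frac1v-2.4\Bigr)dv.
\end{equation}
As $K(a+v)$ is non-increasing for $v\ge0$, it equals $m((v,\eps])$ for a positive measure $m$. Therefore
\[
\hat K(t)-\widehat{K^a}(t)=-2ie^{-ita}\int_0^\infty K(a+v)\sin(tv)\,dv=-2ite^{-ita}\int G_b(t)\,dm(b).
\]
Integrating \eqref{e:Gb} with respect to $m$ gives \eqref{e:fold}.
\end{proof}

To control possible zeros off the line above $H$, we smooth $K^a$ once more.

\begin{lemma}\label{l:mean}
Let $0<a<\eps$, $\delta=10^{-10}$ and $\phi=K^a*K_{c,\delta}$. Then
\begin{align}
\int\phi(u)\frac\omega{\omega+u}E(\omega+u)\,du&\le-0.004113+\mathcal F(a),\label{e:mean}\\
\int\phi(u)E_1(\omega+u)\,du&\le-0.000017+\mathcal F(a).\label{e:mean1}
\end{align}
\end{lemma}

\begin{proof}
Write $y=\omega+u$. On the support of $\phi$ we have $\omega/y=1+\Theta(10^{-10})$. We insert Lemma \ref{l:explicit} into \eqref{e:mean}. By Lemma \ref{l:bias} the term $B$ contributes less than $0.995998$.

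A zero with $\abs\gamma>H$ contributes
\[
\omega\int_0^\infty\frac{e^{(1/2-\rho-r)\omega}}{\rho+r}\,\hat\phi\bigl(\gamma-i(\beta-\tfrac12+r)\bigr)\,dr.
\]
Here $|\hat\phi(z)|\le e^{\eps\abs{\Im z}}\abs{\ell_c(\delta z)}$ and $\delta H=300$. By \eqref{e:l3} these zeros contribute in total at most
\[
\frac{4ce^{\omega/2}}{\delta\sinh c}\sum_{\abs\gamma>H}\gamma^{-2}<10^{-11}.
\]
By \eqref{e:g} the zeros with $\abs\gamma\le H$ contribute $\sum_{\abs\gamma\le H}A_\rho\hat\phi(\gamma)$, with an error of at most $118\times10^{-10}+2.01\cdot0.00167/\omega^2<3\times10^{-8}$.

Next,
\[
|\hat\phi(\gamma)-\hat K(\gamma)|\le|\widehat{K^a}(\gamma)-\hat K(\gamma)|+|\hat K(\gamma)|\bigl(1-\ell_c(\delta\gamma)\bigr).
\]
With $w=\sqrt{560}/\eps$, formula \eqref{e:ps} gives $\sum_\rho\abs\gamma e^{-\gamma^2/w^2}<3w^2$, the main term being $\frac{w^2}{2\pi}(\log\frac w{2\pi}-\frac{C_0}2)<2.94w^2$. So \eqref{e:l1}, \eqref{e:l2} and \eqref{e:tail} imply
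\[
\sum_\rho\frac{|\hat\phi(\gamma)-\hat K(\gamma)|}{\abs\gamma}\le\mathcal F(a)+3.3\frac{\delta^2}{\eps^2}+2\times10^{-8}<\mathcal F(a)+0.000043.
\]
Since $\abs{A_\rho}\le1/\abs\gamma$ when $\beta=1/2$, it follows from \eqref{e:data} and \eqref{e:tail} that
\[
\sum_{\abs\gamma\le H}A_\rho\hat\phi(\gamma)\le-1.00011118+\mathcal F(a).
\]
Adding the contributions proves \eqref{e:mean}.

In \eqref{e:mean1} the term $B_1$ contributes at most $\lambda_1$, and the zeros above $H$ again contribute less than $10^{-11}$. For the other zeros $A_\rho$ is replaced by $e^{-i\gamma\omega}/\rho$, which changes their sum by at most $0.0463/\omega<0.0000935$.
\end{proof}

\subsection{A Large Sieve Inequality}

\begin{lemma}\label{l:sieve}
Let $0<L\le10^{-2}$ and $h\ge0$, and let $J\subset[-1.01L,1.01L]$ be an interval. Let $g\in L^2(J)$ be real, and let $q:J\to[-1.01L,1.01L]$ be measurable with $u-h\le q(u)\le u$. Then $S(t)=\int_Jg(u)e^{-itq(u)}\,du$ satisfies, for $T\ge14$,
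\begin{equation}\label{e:sieve}
\sum_{0<\gamma\le T}\abs{S(\gamma)}\le\frac{1+7L}{2\pi}\bigl(T\sqrt h+3\sqrt T\bigr)\log T\,\nrm g_2.
\end{equation}
Furthermore,
\begin{equation}\label{e:sieve2}
\sum_{\gamma>T}\frac{\abs{\hat g(\gamma)}}\gamma\le\frac{1+7L}{2\pi}\,\frac{6\log T+12}{\sqrt T}\,\nrm g_2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\nrm g_2=1$. For $d>0$ let $\Psi$ be Selberg's majorant of the indicator function of $[-T,T]$, for which $\int\Psi=2T+2\pi/d$ and $\hat\Psi$ vanishes outside $[-d,d]$ (see \cite{Vaaler}). For fixed $u$, the set of $v$ with $\abs{q(u)-q(v)}\le d$ lies in $[q(u)-d,q(u)+d+h]$. Using $2\abs{g(u)g(v)}\le g(u)^2+g(v)^2$ we obtain
\[
2\int_0^T\abs S^2\le\iint g(u)g(v)\hat\Psi\bigl(q(u)-q(v)\bigr)\,du\,dv\le\Bigl(2T+\frac{2\pi}d\Bigr)(h+2d).
\]
The infimum over $d$ is $2(\sqrt{Th}+\sqrt{2\pi})^2$, so $\int_0^T\abs S\le T\sqrt h+\sqrt{2\pi T}$. Replacing $g$ by $gq$ shows that $\int_0^T\abs{S'}$ is at most $1.01L$ times this bound. Also $\abs S\le\sqrt{0.0202}$. Now \eqref{e:ps} with $G=\abs S$ gives \eqref{e:sieve}, because $4\pi\sqrt{0.0202}<(3-\sqrt{2\pi})\sqrt{14}$.

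Partial summation of the case $h=0$ gives \eqref{e:sieve2}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Suppose that for every $y\in I$ the interval $[y-h,y]$ contains a point where $\sigma\ge-\lambda$. Since $\sigma$ is upper semicontinuous, there is a largest such point $q(y)$. The function $q$ is monotone, hence measurable.

Let $R>0$ be the left-hand side of \eqref{e:main}. Put $f=(\sigma+\lambda)^-/R$ on $I$ and $f=0$ elsewhere. Then
\[
\nrm f_2=1,\qquad\nrm f_1<\tfrac12,\qquad\int(\sigma+\lambda)f\,dy=-R.
\]
Let $\mu$ be the image of $f\,dy$ under $q$. Put $\eta=e^{-Y/2}\sqrt h\le h/100$, let $U$ be the uniform probability measure on $[0,\eta]$, and set $\nu=\mu*U-f\,dy$. This measure has total mass zero and a bounded density.

By \eqref{e:sigma} the function $e^{-y/2}\sigma(y)+y$ is increasing. So for $q=q(y)$ and $0\le v\le\eta$,
\[
\sigma(q+v)\ge e^{v/2}\sigma(q)-ve^{(q+v)/2}\ge-\lambda-2\sqrt h.
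\]
Hence $\int(\sigma+\lambda)\,d(\mu*U)\ge-\sqrt h$. By Lemma \ref{l:explicit} and RH,
\begin{equation}\label{e:R}
R\le\sqrt h+\int\sigma\,d\nu\le\sqrt h+2\sum_{\gamma>0}\frac{\abs{\hat\nu(\gamma)}}\gamma.
\end{equation}
Let $T_0=1/h$, $T_1=2/\eta$, $l_j=\log T_j$ and $Q=(1+7L)\sqrt h/(2\pi)$. Below, Lemma \ref{l:sieve} is applied after a translation by $-Y$, which does not affect the absolute values of the transforms.

For $\gamma\le T_0$ we use $F(u)=\nu((-\infty,u])$. In passing from $f\,dy$ to $\mu*U$, the mass at $y$ stays within $[y-h,y+\eta]$. So $\abs{F(u)}\le\int_{u-\eta}^{u+h}f$, and $\nrm F_2\le1.01h$. Since $\hat\nu(t)=it\hat F(t)$, the case $h=0$ of \eqref{e:sieve} gives
\[
\sum_{0<\gamma\le T_0}\frac{\abs{\hat\nu(\gamma)}}\gamma\le3.03\,l_0Q.
\]

For $t>T_0$ we have
\[
\frac{\abs{\hat\nu(t)}}t\le\frac{|\hat f(t)|}t+\abs{\hat\mu(t)}w(t),\qquad w(t)=\min\Bigl(\frac1t,\frac{T_1}{t^2}\Bigr).
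\]
By \eqref{e:sieve2} the first term contributes at most $(6l_0+12)Q$. By \eqref{e:sieve} and partial summation the second contributes at most
\[
\frac{1+7L}{2\pi}\int_{T_0}^\infty\bigl(t\sqrt h+3\sqrt t\bigr)\log t\,\abs{w'(t)}\,dt
\le\Bigl(\frac{l_1^2-l_0^2}2+2l_1+2+6l_0+12\Bigr)Q.
\]
Here the part with $3\sqrt t$ was estimated by integrating by parts and using $w(t)\le1/t$.

Inserting the three bounds into \eqref{e:R} yields
\[
R\le\bigl((l_1+2)^2-l_0^2+30.06\,l_0+48+2\pi\bigr)Q\le\bigl((l_1+2)^2+281\bigr)Q\le(l_1+3)^2Q,
\]
because $l_1>200$. As $2(l_1+3)<Y+l_0+8$, this contradicts \eqref{e:main}.
\qed

\section{Numerical Results}

We first evaluate \eqref{e:fold}. Let $\alpha=a/\eps$, $D=\Phi'(\alpha)$ and $\theta=139.75/D^2$. For $v=\eps s/D$ with $s\ge0$, Lemma \ref{l:kernel} gives
\[
K(a+v)\le6.69\,\eps^{-1}e^{-\Phi(\alpha)-s-\theta s^2}.
\]
Since $e^{-\theta s^2}\le1-\theta s^2+\theta^2s^4/2$ and $\int_0^1e^{-s}\log(1/s)\,ds<0.8$, we get
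\begin{equation}\label{e:Fnum}
\mathcal F(a)\le\frac{6.69e^{-\Phi(\alpha)}}D\Bigl(\Bigl(\log\frac D\eps-2.4\Bigr)(1-2\theta+12\theta^2)+0.8\Bigr).
\end{equation}
Table \ref{tab} lists the two cases we need.

\begin{table}[ht]
\caption{Upper bounds for $\mathcal F(a)$ from \eqref{e:Fnum}.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|r|r|r}
$a$&$\Phi(\alpha)$&$D$&bound\\\hline
$5.9\times10^{-9}$&$6.2734\dots$&$60.195\dots$&$0.003940$\\
$8\times10^{-9}$&$11.6397\dots$&$83.099\dots$&$0.000014$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{t:first}]
The function $\phi$ in Lemma \ref{l:mean} is a probability density on $[-\eps-\delta,a+\delta]$. For $a=5.9\times10^{-9}$ the right-hand side of \eqref{e:mean} is negative, and $\omega+a+\delta=495.702833143$. For $a=8\times10^{-9}$ the right-hand side of \eqref{e:mean1} is negative, and $\omega+a+\delta<495.702833146$. This proves the two bounds.

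With the second value of $a$, \eqref{e:mean} gives an $x_0$ such that $\log x_0-\omega\in[-\eps-\delta,a+\delta]$ and $\omega\sqrt{x_0}\,\Delta_M(x_0)<-0.00409$. For $2\le x\le x_0$ we have $\Delta_M(x)\le\Delta_M(x_0)+(x_0-x)/(x\log x)$. This is negative if $x_0-x\le0.004\sqrt{x_0}$, and $0.004\sqrt{x_0}>\exp(242.3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}]
Let $a=8\times10^{-9}$ and $I=[\omega-\eps,\omega+a]$, so that $\mathcal I=\exp(I)$. By RH, Lemma \ref{l:explicit}, \eqref{e:data} and \eqref{e:tail},
\begin{equation}\label{e:sigmamean}
\int K^a(u)\sigma(\omega+u)\,du\le-1.00015419+\frac{0.0463}\omega+10^{-8}+\mathcal F(a)<-1.000046.
\end{equation}
Lemma \ref{l:kernel} gives $\nrm K_2^2\le6.69^2\eps^{-1}\sqrt{\pi/279.5}$ and $K(a)<6\times10^{-5}/\eps$. Hence $\nrm{K^a}_2<13020$ and $\nrm{K^a}_\infty<2.4\times10^8$. By the Cauchy--Schwarz inequality,
\[
\nrm{(\sigma+\lambda)^-}_{L^2(I)}\ge\frac{1.000046-\lambda}{13020}.
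\]
We apply Theorem \ref{t:main} with $Y=\omega$, $L=\eps$ and the following parameters.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\lambda&h&\text{left side of \eqref{e:main}}&\text{right side of \eqref{e:main}}\\\hline
0.9961&6\times10^{-22}&>3.02\times10^{-7}&<2.98\times10^{-7}\\
\lambda_1&6\times10^{-26}&>3.5\times10^{-9}&<3.1\times10^{-9}
\end{array}
\]
In both cases $e^{y_0}-e^{y_0-h}>1.9\times10^{215}h$. So (a) follows from \eqref{e:crit2}, and (b) from \eqref{e:crit1}.

For (c) let $\mathcal A=\{y\in I:\sigma(y)<-0.9961\}$ and $T=1.25\times10^{13}$, and suppose that $\mathcal A$ has measure at most $1/T$. Then $g(u)=K^a(u)1_{\mathcal A}(\omega+u)$ satisfies $\nrm g_1\le2.4\times10^8/T$ and $\nrm g_2\le2.4\times10^8/\sqrt T$. We use \eqref{e:sigmamean}, then \eqref{e:sums} for $\abs\gamma\le T$ and \eqref{e:sieve2} for $\abs\gamma>T$. This gives
\[
0.0039<-\int g(u)\sigma(\omega+u)\,du\le\sum_\rho\frac{\abs{\hat g(\gamma)}}{\abs\gamma}\le(129+62)\frac{2.4\times10^8}T<0.0037,
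\]
a contradiction. Hence $\exp(\mathcal A)$ has measure greater than $1.9\times10^{215}/T>10^{202}$, and \eqref{e:crit2} applies.
\end{proof}

The table in \cite{Buethe} gives the value $-0.9972\dots$ at $y=495.7028078$ for the series for $\sigma$ truncated at height $10^6$. In view of \eqref{e:crit2} this suggests a slightly earlier sign change there. It is not a proof, because sharp truncation does not correspond to a non-negative kernel.

\section{Proof of Theorem \ref{t:later}}

Let $\sigma_T(y)=\sum_{\abs\gamma\le T}e^{-i\gamma y}/\rho$ and $F=\sigma+\lambda_1$. By \eqref{e:crit1} it is enough to study the set where $F<0$. Gallagher's lemma \cite[Lemma 1]{Gallagher} implies, for finite sums,
\begin{equation}\label{e:gal}
\int_{-V}^V\Bigl|\sum_\rho b_\rho e^{-i\gamma y}\Bigr|^2dy\ll V\sum_{\abs{\gamma-\gamma'}\le1/V}\abs{b_\rho b_{\rho'}}.
\end{equation}
With $V=1$ and \eqref{e:N} this gives the familiar bound
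\begin{equation}\label{e:step}
\sup_{Y\ge0}\int_Y^{Y+1}\abs{\sigma-\sigma_T}^2dy\ll\frac{\log^2T}T.
\end{equation}

\subsection{Intervals in Every Range $[X,CX]$}

We transport the singularity of $\sigma$ at $0$ by almost periodicity, a device used by Kaczorowski \cite{Kacz}. Let $u_0=2e^{-4-2C_0}=0.01154\dots$. Since $\artanh e^{-u}\ge\frac12\log(2/u)$, formula \eqref{e:sigma} gives $\sigma(u)+1\le\frac12\log(u/u_0)$ for $0<u\le u_0$. Hence
\[
\nrm{F^-}_{L^2[0,u_0]}\ge\sqrt{u_0/2}-10^{-7}>0.0759.
\]
The trigonometric polynomials $\sigma_T$ are uniformly almost periodic. So by \eqref{e:step} there is a $C_1$ such that every interval of length $C_1$ in $(0,\infty)$ contains a $\tau$ with
\begin{equation}\label{e:recur}
\nrm{F^-}_{L^2[\tau,\tau+u_0]}>0.075.
\end{equation}
Choose such a $\tau$ in $[\log X+1,\log X+1+C_1]$. Apply Theorem \ref{t:main} with $I=[\tau,\tau+u_0]$, $L=0.006$, $Y=\tau+L$, $\lambda=\lambda_1$ and $h=3.2/\tau^4$. As $X\to\infty$, the right-hand side of \eqref{e:main} tends to $1.042\sqrt{3.2}/(8\pi)<0.0742$. This proves (a) with $C=e^{C_1+2}$.

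\subsection{Longer Intervals}

Let $Y=\log X$ and $0<h<1$, and suppose that $F$ takes a non-negative value in $[y-h,y]$ for every $y\in[Y+1,2Y]$. For (b) it suffices to show that $h\gg Y^{-3}$.

Let $n=\lceil3Y\rceil$ and $P_j=\sigma_{2^j}-\sigma_{2^{j-1}}$. The truncated explicit formula \cite[Theorem 12.5]{MV} and the identity $1/\rho+1/\bar\rho=\abs\rho^{-2}$ give $\sigma=\sum_{j=1}^nP_j+o(1)$ uniformly on $[Y,2Y]$. Therefore, on $[Y+1,2Y]$,
\[
F^-(y)\le\sum_{j=1}^nP_j^*(y)+o(1),\qquad P_j^*(y)=\sup_{0\le v\le h}\abs{P_j(y-v)-P_j(y)}.
\]
On RH there are $O(T\log T)$ pairs of zeros with $0<\gamma,\gamma'\le T$ and $\abs{\gamma-\gamma'}\le1/\log T$ \cite{Montgomery}. So \eqref{e:gal} with $V=4Y$ gives $\nrm{P_j}^2\ll Yj2^{-j}$ and $\|P_j'\|^2\ll Yj2^j$ in $L^2[Y,2Y]$.

If $2^j\le1/h$, we use $P_j^*(y)\le\int_{y-h}^y|P_j'|$. Otherwise we use
\[
\sup_{0\le v\le h}\abs{P_j(y-v)}^2\le\abs{P_j(y)}^2+2\int_{y-h}^y|P_jP_j'|.
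\]
In both cases $\|P_j^*\|\ll\sqrt{hYj}$ in $L^2[Y+1,2Y]$. Summing over $j$ gives $\nrm{F^-}\ll\sqrt h\,Y^2+o(\sqrt Y)$ in this space. But \eqref{e:recur} gives $\nrm{F^-}\gg\sqrt Y$. Hence $h\gg Y^{-3}$.

\subsection{The Logarithmic Density}

Let $\rho_j=\frac12+i\gamma_j$ be the zeros with positive ordinate, in increasing order. Best and Trudgian \cite[Appendix, Table 2]{BT} verified that $\gamma_1,\dots,\gamma_{500}$ satisfy no non-trivial linear relation with integer coefficients of absolute value at most $10^5$. Such finite independence has been combined with product kernels to prove oscillation theorems \cite{Grosswald,AS}. We use it to bound a density.

Write $\mathcal M(g)=\lim_{Y\to\infty}Y^{-1}\int_0^Yg$. All means below exist by \eqref{e:step}. As in \cite{OtR}, let
\[
k(t)=(1-\abs t)\cos\pi t+\frac{\sin\pi\abs t}\pi\quad(\abs t\le1),\qquad k(t)=0\quad(\abs t>1).
\]
This is the Fourier transform of a probability density, and $k(t)\ge1-\pi^2t^2/2$. Let $T=\gamma_{500}=811.18\dots$, and let $J$ be the probability density with $\hat J(t)=k(t/T)$. For every $V\ge T$,
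\[
Z:=-(\sigma_V+\lambda_1)*J=-\lambda_1+\sum_{j\le500}b_j\cos\theta_j,
\]
where $\theta_j=\gamma_jy+\arg\rho_j+\pi$ and
\[
b_j=\frac{2k(\gamma_j/T)}{\abs{\rho_j}}\ge\frac2{\abs{\rho_j}}-1.5\times10^{-5}\gamma_j.
\]
We have $Z^+\le(\sigma_V+\lambda_1)^-*J$. Taking means and letting $V\to\infty$ gives $\mathcal M(Z^+)\le\mathcal M(F^-)$. Also $Z<3.7$ by \eqref{e:sums}.

The function $w_n(\theta)=\binom{2n}n^{-1}(2\cos\frac\theta2)^{2n}$ is a non-negative trigonometric polynomial of degree $n$. The averages of $w_n$, $w_n\cos\theta$ and $w_n^2$ over a period are $1$, $n/(n+1)$ and $\binom{4n}{2n}/\binom{2n}n^2$. Let $W=\prod_{j\le50}w_{n_j}(\theta_j)$, with $n_j$ as in the following table. The sums in it are computed from the first $50$ zeros.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
j&n_j&\sum2/\abs{\rho_j}&\sum\gamma_j&\sum b_j\\\hline
1,\dots,10&5&>0.6729&<344&>0.667\\
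11,\dots,29&2&>0.5112&<1462&>0.489\\
30,\dots,50&1&>0.3460&<2578&>0.307
\end{array}
\]
The polynomials $WZ$ and $W^2$ have degree at most $10$ in each $\theta_j$. By the result of Best and Trudgian, their means equal their averages over independent $\theta_j$. Thus
\begin{align*}
\mathcal M(WZ)&>\tfrac56\cdot0.667+\tfrac23\cdot0.489+\tfrac12\cdot0.307-\lambda_1>0.035,\\
\mathcal M(W^2)&=\Bigl(\frac{184756}{63504}\Bigr)^{10}\Bigl(\frac{35}{18}\Bigr)^{19}\Bigl(\frac32\Bigr)^{21}<6.7\times10^{13}.
\end{align*}
The Cauchy--Schwarz inequality gives $0.035^2<\mathcal M(WZ^+)^2\le3.7\,\mathcal M(W^2)\mathcal M(Z^+)$. Hence
\begin{equation}\label{e:lower}
\mathcal M(F^-)>4.9\times10^{-18}.
\end{equation}

Now suppose that the set where $F<0$ has lower density at most $10^{-20}$, and let $V=10^{20}$. On this set $F^-\le\abs{\sigma_V}+\abs{\sigma-\sigma_V}$, and $\abs{\sigma_V}<313$ by \eqref{e:sums}. By \eqref{e:N} a zero has multiplicity at most $2\log\abs\gamma$. So Parseval's identity and \eqref{e:sums} give
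\[
\mathcal M(\abs{\sigma-\sigma_V}^2)\le\sum_{\abs\gamma>V}\frac{2\log\abs\gamma}{\gamma^2}\le\frac{2(\log^2V+\log V+1)}{\pi V}<\frac{1600}V.
\]
Applying the Cauchy--Schwarz inequality along a sequence that attains the lower density, we get $\mathcal M(F^-)\le(313+40)\times10^{-20}$. This contradicts \eqref{e:lower} and proves (c).
\qed

\begin{thebibliography}{99}

\bibitem{Alpoge} L. Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis, with Lean formalization, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{AS} R. J. Anderson and H. M. Stark, \emph{Oscillation theorems}, Lecture Notes in Math. 899, Springer, 1981, 79--106.

\bibitem{Banks} Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BT} D. G. Best and T. S. Trudgian, \emph{Linear relations of zeroes of the zeta-function}, Math. Comp. 84 (2015), 2047--2058; arXiv:1209.3843.

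\bibitem{BKLNW} S. Broadbent, H. Kadiri, A. Lumley, N. Ng and K. Wilk, \emph{Sharper bounds for the Chebyshev function $\theta(x)$}, Math. Comp. 90 (2021), 2281--2315.

\bibitem{Buethe} J. B\"uthe, \emph{On the first sign change in Mertens' theorem}, Acta Arith. 171 (2015), 183--195; arXiv:1503.01277.

\bibitem{DP} H. G. Diamond and J. Pintz, \emph{Oscillation of Mertens' product formula}, J. Th\'eor. Nombres Bordeaux 21 (2009), 523--533.

\bibitem{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{Grosswald} E. Grosswald, \emph{Oscillation theorems of arithmetical functions}, Trans. Amer. Math. Soc. 126 (1967), 1--28.

\bibitem{HKMN} A. Hamieh, H. Kadiri, G. Martin and N. Ng, \emph{Comparative prime number theory problem list}, arXiv:2407.03530.

\bibitem{HT} D. R. Heath-Brown and K. Tsang, \emph{Sign changes of $E(T)$, $\Delta(x)$, and $P(x)$}, J. Number Theory 49 (1994), 73--83.

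\bibitem{Kacz} J. Kaczorowski, \emph{Results on the distribution of primes}, J. Reine Angew. Math. 446 (1994), 89--113.

\bibitem{Lamzouri} Y. Lamzouri, \emph{A bias in Mertens' product formula}, Int. J. Number Theory 12 (2016), 97--109.

\bibitem{Lay} J. P. S. Lay, \emph{Sign changes in Mertens' first and second theorems}, arXiv:1505.03589.

\bibitem{Lean} Lean FRO and Mathlib Initiative, \emph{Lean verification of the Riemann Hypothesis}, joint statement, Lean community blog, 21 November 2026.

\bibitem{Lehman} R. S. Lehman, \emph{On the difference $\pi(x)-\mathrm{li}(x)$}, Acta Arith. 11 (1966), 397--410.

\bibitem{Montgomery} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973), 181--193.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge Univ. Press, 2007.

\bibitem{OtR} A. M. Odlyzko and H. J. J. te Riele, \emph{Disproof of the Mertens conjecture}, J. Reine Angew. Math. 357 (1985), 138--160.

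\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. 53 (2021), 792--797.

\bibitem{Robin} G. Robin, \emph{Sur l'ordre maximum de la fonction somme des diviseurs}, Progr. Math. 38, Birkh\"auser, 1983, 233--244.

\bibitem{Rosser} J. B. Rosser, \emph{Explicit bounds for some functions of prime numbers}, Amer. J. Math. 63 (1941), 211--232.

\bibitem{RS62} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962), 64--94.

\bibitem{RubS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

\bibitem{SD} Y. Saouter and P. Demichel, \emph{A sharp region where $\pi(x)-\mathrm{li}(x)$ is positive}, Math. Comp. 79 (2010), 2395--2405.

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

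\end{thebibliography}
\end{document}
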